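# Exact Bayesian moment estimation with anchored Dirichlet processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a proper prior on the probability distributions that satisfy a set of possibly overidentifying moment restrictions (MRs), and we update it with the i.i.d. sampling model itself. The prior is conjugate and does not depend on the sample size. Our main result is that the exact posterior of the structural parameter is within $n^{-1/2+1/q+o(1)}$, in total variation, of the continuous-updating GMM quasi-posterior, when the moment functions have an envelope with $q>2$ moments. The bound is uniform over a nonparametric class of data distributions and requires no identification, differentiability or entropy condition. The list of MRs may be infinite, with a prior on how many of them hold. Under strong identification, the posterior finds the longest valid initial segment of the list and satisfies a Bernstein–von Mises theorem with the efficient variance for that segment. In conditional moment models, one fixed prior attains Chamberlain's bound, with no tuning sequence and no smoothness condition on the optimal instruments.

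## 1 Introduction

Many econometric models say nothing about the distribution $F$ of an observation $X$ except that
$$
\mathbf E^F[h_j(\theta,X)]=0,\qquad j=1,\dots,d, \tag{1.1}
$$
for known functions $h_j$ and an unknown parameter $\theta$. When $d$ exceeds the dimension of $\theta$, these MRs constrain $F$. A Bayesian analysis then needs a prior on the pairs $(\theta,F)$ that satisfy (1.1), and a way to integrate $F$ out.

Florens and Simoni (2021) obtain a tractable solution from a degenerate Gaussian process prior. It involves three compromises. The densities drawn from the prior can be negative. The likelihood is replaced by a Gaussian approximation. The GMM quasi-posterior, which practitioners use and which they seek to justify, is recovered by letting the prior become diffuse. This raises the question whether the quasi-posterior approximates the exact posterior of one proper prior on actual probability distributions. The question matters most when identification is weak, because the prior then influences the answer in large samples.

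We show that it does. Let $\mu$ be a probability measure for $\theta$, and let $w_d$ be prior weights on the number $d$ of valid MRs, which may be known. For a suitable prior on $(d,\theta,F)$, the exact posterior of $(d,\theta)$ is close in total variation to the law proportional to
$$
w_d\Big(\frac n{2\pi}\Big)^{d/2}\exp\Big\{-\frac n2\,\bar h_n(\theta)^TV_n(\theta)^{-1}\bar h_n(\theta)\Big\}\,\mu(\mathrm d\theta). \tag{1.2}
$$
Here $\bar h_n$ and $V_n$ are the sample mean and second-moment matrix of the first $d$ moment functions. Four points follow.

(I) For known $d$, (1.2) is the continuous-updating quasi-posterior. The approximation is uniform over strong, weak and partial identification. The moment functions may be discontinuous, and $\theta$ may be infinite-dimensional.

(II) The factor $n^{d/2}$ comes from integrating out $F$. It rewards each valid restriction, so the posterior chooses the number of MRs.

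(III) Under strong identification, the posterior of $\theta$ is asymptotically normal with the efficient variance, even when infinitely many MRs hold.

(IV) Conditional moment models are a special case of (III).

The construction is explicit. We draw a Dirichlet process and $d$ further points, called anchors, and give the anchors the masses that make (1.1) hold. A suitable acceptance rule makes the result conjugate. The marginal likelihood is then essentially the density at zero of a sum of exponentially weighted moment vectors, which we approximate with a small relative error.

**Related literature.** A first group of methods replaces the likelihood by the GMM criterion (Kim, 2002; Chernozhukov and Hong, 2003) or by an empirical likelihood (Lazar, 2003; Schennach, 2005; Chib, Shin and Simoni, 2018). Some of these arise as limits of Bayesian procedures. In particular, Andrews and Mikusheva (2022) derive quasi-Bayes under weak identification as a diffuse-prior limit within a Gaussian limit experiment. Chen, Christensen and Tamer (2018) study quasi-posteriors under partial identification.

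A second group puts a prior on $F$. Chamberlain and Imbens (2003) solve the MRs under Dirichlet weights. Kitamura and Otsu (2011) and Shin (2016) impose the MRs on the prior by exponential tilting, while Li, Kankanala and Ročková (2026) tilt posterior draws. Bornn, Shephard and Solgi (2019) use Hausdorff measures on a finite support. The closest construction is that of Lee, Lee, Lee and Jo (2025). They condition the Dirichlet process by disintegration and prove that it remains conjugate. Their general normality theorem assumes a quadratic expansion of the log marginal likelihood. Our prior is a weighted and explicit form of this conditioning, and we derive the behavior of the marginal likelihood from conditions on the data distribution.

For conditional MRs, Chib, Shin and Simoni (2022) attain the efficiency bound with an exponentially tilted empirical likelihood, a twice differentiable residual, and a chosen number of instruments as in Donald, Imbens and Newey (2003). Walker (2026) attains it with an unrestricted prior on conditional densities, under smoothness and no-bias conditions. To our knowledge, two results below are new: the equivalence between an exact posterior and (1.2) without identification, and efficiency under a fixed prior on an unbounded number of MRs. The Fourier and saddlepoint analysis of Dirichlet means is classical (Cifarelli and Regazzini, 1990; see also Belomestny et al., 2023, and Katsevich, 2025). We prove the version that we need.

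Section 2 defines the prior. Section 3 gives the posterior and the main theorem. Section 4 treats strong identification, Section 5 discusses sampling, and Section 6 concludes. Proofs are in Appendices A–E.

## 2 The anchored Dirichlet process approach

The sample space $S$ is Polish, and $\Theta$ is a standard Borel space carrying a probability measure $\mu$. We are given jointly measurable real functions $h_j(\theta,x)$ for integers $1\le j\le\bar d$, where $\bar d\le\infty$. The first $d_0\ge1$ restrictions are maintained, and the number of valid ones lies in
$$
\mathcal D:=\{d\in\mathbb N: d_0\le d\le\bar d\}.
$$
The usual model with a fixed number of MRs is the case $d_0=\bar d$.

Put $h^d_\theta:=(h_1(\theta,\cdot),\dots,h_d(\theta,\cdot))^T$. For a finite measure $\nu$, write $\nu g:=\int g\,\mathrm d\nu$ and $|\nu|:=\nu(S)$. The true distribution is $F_*$, the law of the i.i.d. sample $X_1,\dots,X_n$ is $P^*$, and the empirical measure is $F_n$.

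**Assumption 2.1.**

(i) There are $b\ge0$ and a measurable $H:S\to[1,\infty)$ with $|h_j(\theta,x)|\le j^bH(x)$ for all $j,\theta,x$.

(ii) The base measure $\alpha$ has mass $a\in(0,\infty)$ and satisfies $\alpha e^H<\infty$.

(iii) The numbers $w_d$ and $K_d$, $d\in\mathcal D$, are positive. If $\bar d=\infty$, then $\log\{w_d(1+K_d)\}/(d\log d)\to-\infty$.

Parts (ii) and (iii) concern choices made by the researcher. For any finite nonzero $\alpha_0$, the equivalent measure $e^{-H}\alpha_0$ satisfies (ii).

### 2.1 Prior distribution

Fix $(d,\theta)$ and write $h=h_\theta^d$. For $u\in S^d$, let $A(u)$ be the square matrix with columns $h(u_1),\dots,h(u_d)$. Let $\nu$ be a finite measure with $\nu H<\infty$. We call $(\nu,u)$ *feasible* if $A(u)$ is invertible and every coordinate of
$$
s=s(\nu,u):=-A(u)^{-1}\nu h
$$
is positive. In that case $\nu^u:=\nu+\sum_js_j\delta_{u_j}$ is a positive measure with $\nu^uh=0$.

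Let $\beta$ be a finite nonzero measure with $\beta H^2<\infty$, and let $G$ be a Dirichlet process with base measure $\beta$. Define a measure on probability distributions by
$$
\Lambda_\beta^{d,\theta}(g):=\int\mathbf E\Big[\frac{1\{(G,u)\text{ feasible}\}}{(1+|s|_1)^{|\beta|}}\;g\Big(\frac{G^u}{1+|s|_1}\Big)\Big]\beta^{\otimes d}(\mathrm du),\qquad s=s(G,u). \tag{2.1}
$$
Its mass is at most $|\beta|^d$. Next set
$$
V_d(\theta,\nu):=\nu(hh^T),\qquad D_d(\theta,\nu):=\int|\det A(u)|\,\nu^{\otimes d}(\mathrm du),
$$
$$
\kappa_d(\theta,F):=\frac{D_d(\theta,F)}{\sqrt{\det V_d(\theta,F)}},\qquad \varphi_d(\theta,F):=\min\Big\{K_d,\frac1{\kappa_d(\theta,F)}\Big\}.
$$
These are well defined under (2.1), because the anchors make $V_d$ nonsingular. Since $\int(\det A)^2\,\mathrm dF^{\otimes d}=d!\det V_d$, we have $\kappa_d\le\sqrt{d!}$. The prior is
$$
\Pi(d,\mathrm d\theta,\mathrm dF)\ \propto\ w_d\,\mu(\mathrm d\theta)\,\varphi_d(\theta,F)\,\Lambda^{d,\theta}_\alpha(\mathrm dF). \tag{2.2}
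$$

The right side has mass at most $\sum_dw_dK_da^d<\infty$. We assume that this mass is positive; Remark 3.1 gives a sufficient condition. By construction, $\Pi$-almost every $F$ is a probability distribution that satisfies (1.1) exactly.

**Remark 2.1.** Informally, (2.2) conditions the Dirichlet process on $Fh=0$ and weights it by $\min\{K_dD_d,\sqrt{\det V_d}\}$, a capped Jeffreys-type factor. The proofs do not use this interpretation. The prior is unchanged if $h_\theta^d$ is multiplied by an invertible matrix depending on $\theta$. The marginal prior of $\theta$ is proportional to $\mu$ times the bounded function $\sum_dw_d\Lambda_\alpha^{d,\theta}(\varphi_d)$.

### 2.2 The sampling model

Given $(d,\theta,F)$, the observations are i.i.d. from $F$. Put $\alpha_n:=\alpha+\sum_{i\le n}\delta_{x_i}$, and let
$$
\mathsf P_n(\mathrm dx):=\prod_{i=1}^n\frac{\alpha_{i-1}(\mathrm dx_i)}{a+i-1}
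$$
be the Pólya urn law. It does not depend on $(d,\theta)$.

**Lemma 2.1.** *For every $(d,\theta)$,*
$$
\Lambda^{d,\theta}_\alpha(\mathrm dF)\,F^{\otimes n}(\mathrm dx)=\mathsf P_n(\mathrm dx)\,\Lambda^{d,\theta}_{\alpha_n}(\mathrm dF).
$$

## 3 Posterior distribution

Multiplying the identity in Lemma 2.1 by $w_d\,\varphi_d\,\mu(\mathrm d\theta)$ gives the joint law of parameters and data, and hence the posterior.

**Theorem 3.1.** *Under Assumption 2.1, the posterior is (2.2) with $\alpha$ replaced by $\alpha_n$. The marginal posterior of $(d,\theta)$ is*
$$
\Pi_n(d,\mathrm d\theta)\propto w_d\,\mathcal L_n(d,\theta)\,\mu(\mathrm d\theta),\qquad \mathcal L_n(d,\theta):=\Lambda_{\alpha_n}^{d,\theta}(\varphi_d). \tag{3.1}
$$

**Remark 3.1.** We use (3.1) for every sample at which its normalizing constant is positive. If $F_*\ll\alpha$, then $F_*^{\otimes n}\ll\mathsf P_n$, so all versions of the posterior agree $P^*$-almost surely on that event. The proof of Theorem 3.2 shows that the event has probability tending to one. The mass of (2.2) is the $\mathsf P_n$-integral of the normalizing constant. It is therefore positive as soon as one $F_*\ll\alpha$ satisfies Assumptions 3.1 and 3.2 below for large $n$.

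### 3.1 Properties of the marginal posterior distribution of $\theta$

Fix $q>2$, $L\ge1$ and a sequence $1\le k_n=n^{o(1)}$. Let $\mathcal P_n$ be the class of all $F_*$ that satisfy the next two assumptions.

**Assumption 3.1.** $F_*H^q\le L$, and the smallest eigenvalue of $V_d(\theta,F_*)$ is at least $L^{-1}d^{-b}$ for all $d\in\mathcal D$ and $\theta\in\Theta$.

**Assumption 3.2.** $\mu\{\theta:\sqrt n\,|F_*h_\theta^{d_0}|\le k_n\}\ge e^{-k_n}$.

Assumption 3.2 asks only for some prior mass where the maintained MRs nearly hold. Suppose, for example, that $\Theta\subset\mathbb R^p$, that $\theta\mapsto F_*h^{d_0}_\theta$ is Hölder continuous, and that it vanishes at a point near which $\mu$ has a density bounded below. Then the assumption holds with $k_n$ a multiple of $\log n$, however flat the moments are and however many other zeros they have.

Define the continuous-updating criterion, using a generalized inverse if needed, by
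$$
J_{n,d}(\theta):=n\,(F_nh^d_\theta)^TV_d(\theta,F_n)^{-1}(F_nh_\theta^d).
$$
Put $c_d(\theta):=\min\{1,K_d\kappa_d(\theta,F_*)\}$ and
$$
\widetilde\Pi_n(d,\mathrm d\theta)\propto w_d\,\widetilde{\mathcal L}_n(d,\theta)\,\mu(\mathrm d\theta),\qquad
\widetilde{\mathcal L}_n(d,\theta):=\Big(\frac n{2\pi}\Big)^{d/2}c_d(\theta)\,e^{-J_{n,d}(\theta)/2}.
$$

**Theorem 3.2.** *Let Assumption 2.1 hold, and put $\gamma:=1/2-1/q$. For every $\delta>0$,*
$$
\sup_{F_*\in\mathcal P_n}P^*\big(\|\Pi_n-\widetilde\Pi_n\|_{TV}>n^{-\gamma+\delta}\big)\to0 .
$$
*Moreover, there is $C_0=C_0(q,b,L)$ such that $c_d\equiv1$ whenever $K_d\ge(C_0d)^{C_0d}$. With such caps, $\widetilde\Pi_n$ is the quasi-posterior (1.2).*

The choice $K_d=(C_0d)^{C_0d}$, $w_d=e^{-d^2}$ satisfies Assumption 2.1. For bounded moment functions, the error is $n^{-1/2+o(1)}$.

The theorem compares the two laws on the same sample, so it does not require either of them to have a limit. It covers drifting sequences of data distributions, as used to model weak identification. Along such sequences, every posterior probability and every posterior expectation of a bounded loss can be computed from (1.2) with vanishing error. The limitations of (1.2) carry over too: under weak identification, credible sets need not be confidence sets.

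## 4 Asymptotic Analysis

We now fix $F_*$ and take $\Theta\subset\mathbb R^p$. The caps $K_d$ may be any that satisfy Assumption 2.1, so the prior need not depend on $q$ or $L$. Write $m_j(\theta):=F_*h_j(\theta,\cdot)$ and $m^d:=(m_1,\dots,m_d)^T$. For an interior point $\theta_*$ of $\Theta$, let
$$
d_*:=\sup\{d\in\mathcal D:m^d(\theta_*)=0\}\le\infty .
$$

**Assumption 4.1.**

(i) For some $d_1\in\mathcal D$, we have $m^{d_1}(\theta_*)=0$ and $|m^{d_1}(\theta)|\ge L^{-1}\min(1,|\theta-\theta_*|)$ on $\Theta$. If $d_*<\infty$, this holds with $d_1=d_0$.

(ii) There are $\omega\in(0,1]$, row vectors $M_j$ and a neighborhood of $\theta_*$ on which, for all $j$,
$$
F_*\{h_j(\theta,\cdot)-h_j(\theta_*,\cdot)\}^2\le Lj^{2b}|\theta-\theta_*|^{2\omega},
$$
$$
|m_j(\theta)-m_j(\theta_*)-M_j(\theta-\theta_*)|\le Lj^b|\theta-\theta_*|^{1+\omega}.
$$

(iii) Near $\theta_*$, $\mu$ has a density $\mu'$ that is continuous and positive at $\theta_*$.

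(iv) Let $M^d$ have rows $M_1,\dots,M_d$, and put $V_d:=V_d(\theta_*,F_*)$. The matrices $\tilde I_d:=(M^d)^TV_d^{-1}M^d$ are bounded over $d\le d_*$.

Only the population moments need to be differentiable. Part (iv) is automatic if $d_*<\infty$.

### 4.1 Posterior Consistency

**Theorem 4.1.** *Under Assumptions 2.1, 3.1 and 4.1, for every finite $k\le d_*$, every $\varepsilon>0$ and every $T_n\to\infty$,*
$$
\Pi_n\big(k\le d\le\min(d_*,n^\varepsilon),\ \sqrt n\,|\theta-\theta_*|\le T_n\big)\to1\quad\text{in }P^*\text{-probability}.
$$

Thus the posterior selects $d_*$ when it is finite, and sends $d$ to infinity otherwise. Integrating $\theta$ out of (1.2) yields, to leading order, the BIC-type moment selection criterion of Andrews (1999). Chib, Shin and Simoni (2018) prove related selection results for the tilted empirical likelihood.

### 4.2 Asymptotic Normality

For $d\le d_*$, let $\tilde\ell_d:=-(M^d)^TV_d^{-1}h^d_{\theta_*}$. Since $F_*\{\tilde\ell_d\,h_j(\theta_*,\cdot)\}=-M_j^T$ for $j\le d$, we have
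$$
F_*(\tilde\ell_{d'}-\tilde\ell_d)(\tilde\ell_{d'}-\tilde\ell_d)^T=\tilde I_{d'}-\tilde I_d,\qquad d\le d'\le d_*. \tag{4.1}
$$
Hence, as $d\uparrow d_*$, the matrices $\tilde I_d$ increase to a limit $\tilde I_*$, and $\tilde\ell_d$ converges in $L^2(F_*)$ to a limit $\tilde\ell_*$. Assumption 4.1(i) makes $\tilde I_{d_1}$, and so $\tilde I_*$, nonsingular. Put $\Delta_n:=\tilde I_*^{-1}\sqrt n\,F_n\tilde\ell_*$.

**Theorem 4.2.** *Under Assumptions 2.1, 3.1 and 4.1,*
$$
\big\|\Pi_n\big(\sqrt n(\theta-\theta_*)\in\cdot\,\big)-\mathcal N(\Delta_n,\tilde I_*^{-1})\big\|_{TV}\to0\quad\text{in }P^*\text{-probability}.
$$

For finite $d_*$, $\tilde I_*^{-1}$ is the efficiency bound of Chamberlain (1987) for the valid MRs. For $d_*=\infty$, it is the limit of these bounds. Since $\Delta_n$ converges in law to $\mathcal N(0,\tilde I_*^{-1})$, equal-tailed credible intervals have the correct asymptotic coverage at $F_*$.

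### 4.3 Conditional moment restrictions

Consider the model $\mathbf E[\rho(\theta,X)\mid Z]=0$, where $\rho$ is vector-valued and $Z=Z(X)\in[0,1]^r$. Let $(\psi_l)$ be the orthonormal tensor cosine basis. Take as moment functions all the products $\psi_l(Z)\rho_i(\theta,X)$, so that $\bar d=\infty$.

**Corollary 4.1.** *Let Assumption 2.1 hold with $b=0$, let $F_*H^q<\infty$ for some $q>2$, and let Assumption 4.1(iii) hold. Suppose also that:*

*(a) $\Theta$ is compact, and its interior point $\theta_*$ is the only solution of the conditional restriction.*

*(b) For some $c>0$, the law of $Z$ is at least $c$ times Lebesgue measure, and $\Sigma(\theta,Z):=\mathbf E[\rho(\theta,X)\rho(\theta,X)^T\mid Z]\ge c\,\mathrm{Id}$ almost surely for each $\theta$.*

*(c) The map $\theta\mapsto\rho(\theta,\cdot)$ is continuous in $L^1(F_*)$ and $\omega$-Hölder at $\theta_*$ in $L^2(F_*)$, for some $\omega\in(0,1]$.*

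*(d) For a square integrable matrix $M(Z)$ with $\mathbf E[M^TM]$ nonsingular,*
$$
\mathbf E\big|\mathbf E[\rho(\theta,X)\mid Z]-M(Z)(\theta-\theta_*)\big|=O(|\theta-\theta_*|^{1+\omega}).
$$

*Then the conclusion of Theorem 4.2 holds with*
$$
\tilde\ell_*=-M(Z)^T\Sigma(\theta_*,Z)^{-1}\rho(\theta_*,X),\qquad \tilde I_*=\mathbf E[M(Z)^T\Sigma(\theta_*,Z)^{-1}M(Z)].
$$

This is Chamberlain's bound for the conditional model. The functions $M$ and $\Sigma$ need not be continuous in $Z$. The residual may be an indicator, as in instrumental quantile regression.

## 5 Implementation

Formulas (2.1) and (3.1) give a sampler for the full posterior.

**Algorithm 1.**

1. Draw $d$ with probability proportional to $w_dK_d(a+n)^d$, and draw $\theta\sim\mu$.
2. Draw a Dirichlet process $G$ with base measure $\alpha_n$, and independent anchors $u_1,\dots,u_d$ from $\alpha_n/(a+n)$.
3. Return to step 1 unless $(G,u)$ is feasible. Otherwise compute $s$ and $F=G^u/(1+|s|_1)$.
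4. Accept $(d,\theta,F)$ with probability $(1+|s|_1)^{-(a+n)}\varphi_d(\theta,F)/K_d$. On rejection, return to step 1.

Accepted triples are exact posterior draws, although in practice the series defining $G$ must be truncated. If $K_d=(d!)^{-1/2}$, then $\varphi_d/K_d=1$ and $\kappa_d$ need not be computed. The sampler is slow: for known $d$ in the setting of Section 4, its acceptance probability is of order $n^{-(d+p)/2}$. For inference on $\theta$ in large samples, Theorem 3.2 justifies running the usual Metropolis–Hastings algorithm on (1.2) instead. We report no numerical experiments.

## 6 Conclusions

The GMM quasi-posterior approximates, uniformly over identification strengths, the exact posterior of a fixed proper prior on probability distributions that satisfy the MRs. A prior on the number of MRs then gives consistent moment selection and efficient inference, including in conditional moment models.

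The results have three limits. They concern i.i.d. data. They do not cover a fixed violation of the maintained MRs. Finally, when the list of MRs is infinite, each draw from the prior is guaranteed to satisfy only finitely many of them; it is the data that drive this number to infinity.

## Appendix A. Proof of Lemma 2.1

We drop the indices $d,\theta$. Let $\Gamma_\beta$ be a gamma process with shape measure $\beta$ and unit scale. Throughout the appendices, $E,E_i,E_j'$ are independent standard exponential variables, independent of everything else. We use three standard facts (Ferguson, 1973; Lo, 1982).

* The mass $T=|\Gamma_\beta|$ is Gamma$(|\beta|,1)$ and is independent of $\Gamma_\beta/T$, which is a Dirichlet process with base measure $\beta$.
* $\Gamma_\beta+E\delta_x$ has the law of $\Gamma_{\beta+\delta_x}$.
* For measurable $g\ge0$, $\mathbf E\int g(x,\Gamma_\beta)\,\Gamma_\beta(\mathrm dx)=\int\mathbf E\,g(x,\Gamma_{\beta+\delta_x})\,\beta(\mathrm dx)$.

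Define
$$
\widehat\Lambda_\beta(g):=\int\mathbf E\big[1\{(\Gamma_\beta,u)\text{ feasible}\}\,e^{-|s(\Gamma_\beta,u)|_1}g(\Gamma_\beta^u)\big]\beta^{\otimes d}(\mathrm du).
$$
Write $\Gamma_\beta=TG$, so that $s(\Gamma_\beta,u)=Ts(G,u)$. In the integral over $T$, change variable to $T(1+|s(G,u)|_1)$. This gives
$$
\widehat\Lambda_\beta(g)=\int\mathbf E\,g(TF)\,\Lambda_\beta(\mathrm dF),\qquad T\sim\text{Gamma}(|\beta|,1). \tag{A.1}
$$

We claim that, for measurable $g\ge0$,
$$
\int\widehat\Lambda_\beta(\mathrm d\nu)\int g(x,\nu)\,\nu(\mathrm dx)=\int\beta(\mathrm dx)\int g(x,\nu)\,\widehat\Lambda_{\beta+\delta_x}(\mathrm d\nu). \tag{A.2}
$$
On the left, split $\nu(\mathrm dx)$ into $\Gamma_\beta(\mathrm dx)$ and the $d$ terms $s_j\delta_{u_j}(\mathrm dx)$. On the right, expand $(\beta+\delta_x)^{\otimes d}$. Terms with two or more factors $\delta_x$ vanish, because $A(u)$ is then singular. By the third fact, the term with no factor $\delta_x$ equals the $\Gamma_\beta(\mathrm dx)$ part of the left side.

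Consider the term with $u_j=x$, and put $s=s(\Gamma_\beta,u)$. Adding $E\delta_x$ to $\Gamma_\beta$ lowers $s_j$ by $E$. It changes neither the other coordinates of $s$ nor the anchored measure. The new pair is feasible exactly when $(\Gamma_\beta,u)$ is feasible and $E<s_j$. Integrating over $E$ gives the weight
$$
\int_0^{s_j}e^{-(|s|_1-y)}e^{-y}\,\mathrm dy=s_je^{-|s|_1}.
$$
This is the $s_j\delta_{u_j}$ part of the left side, which proves (A.2).

Apply (A.2) to functions of $(x,\nu/|\nu|)$, and use (A.1) and $\mathbf ET=|\beta|$. We obtain
$$
\Lambda_\beta(\mathrm dF)F(\mathrm dx)=|\beta|^{-1}\beta(\mathrm dx)\Lambda_{\beta+\delta_x}(\mathrm dF).
$$
Iterating $n$ times proves the lemma. ∎

## Appendix B. A local limit theorem

Let $g_d$ be the standard normal density on $\mathbb R^d$.

**Lemma B.1.** *There are absolute constants $c,C>0$ with the following property. Let $v_1,\dots,v_n\in\mathbb R^d$ satisfy $\sum_iv_iv_i^T=\mathrm{Id}$ and $|v_i|\le\eta$. Let $r\ge d$ satisfy $\eta r^{3/2}\le c$. Then $\sum_i(E_i-1)v_i$ has a continuous density $f$, and*
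$$
\Big|\log\frac{f(z)}{g_d(z)}\Big|\le C\eta r^{3/2}\quad\text{if }|z|^2\le r,\qquad f(z)\le Ce^{-r/2}\quad\text{if }|z|^2\ge r .
$$

*Proof.* We first prove a uniform bound. Put $y_k=t^Tv_k$, so that $\sum_ky_k^2=|t|^2$ and $|y_k|\le\eta|t|$. The characteristic function is
$$
\chi(t)=\exp\sum_k\{-\mathrm iy_k-\log(1-\mathrm iy_k)\}.
$$
The derivative of $-\mathrm iy-\log(1-\mathrm iy)+y^2/2$ has modulus at most $y^2$. Hence the exponent differs from $-|t|^2/2$ by at most $\eta|t|^3/3$.

By concavity of $y\mapsto\log(1+y)$,
$$
|\chi(t)|=\prod_k(1+y_k^2)^{-1/2}\le\Psi(t):=(1+\eta^2|t|^2)^{-1/(2\eta^2)}.
$$
Also $e^{-|t|^2/2}\le\Psi(t)$. It follows that $|\chi(t)-e^{-|t|^2/2}|\le\eta|t|^3\Psi(t)/3$.

Now $\Psi(t)=\mathbf Ee^{-Y|t|^2/2}$, where $Y$ is gamma with shape and rate $1/(2\eta^2)$. Therefore
$$
\int|t|^3\Psi(t)\,\mathrm dt\le C(2\pi)^{d/2}d^{3/2}\,\mathbf EY^{-(d+3)/2}.
$$
The last expectation is bounded, because $\mathbf EY^{-(d+1)}=\prod_{j\le d+1}(1-2j\eta^2)^{-1}$ and $\eta d\le c$. Fourier inversion gives a continuous density with
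$$
\sup_z|f(z)-g_d(z)|\le C\eta d^{3/2}(2\pi)^{-d/2}. \tag{B.1}
$$

Next we tilt. For $|\lambda|^2\le r$, put $y_k=\lambda^Tv_k$ and $v_k^\lambda=v_k/(1-y_k)$. Since $|y_k|\le\eta\sqrt r\le c$,
$$
\mathcal K(\lambda):=\sum_k\{-y_k-\log(1-y_k)\}=\tfrac12|\lambda|^2+O(\eta r^{3/2}),
$$
$$
z_\lambda:=\sum_k(v_k^\lambda-v_k)=\lambda+O(\eta r),\qquad \Sigma_\lambda:=\sum_kv_k^\lambda (v_k^\lambda)^T=\mathrm{Id}+O(\eta\sqrt r).
$$
The last bound is in operator norm, so $\log\det\Sigma_\lambda=O(\eta r^{3/2})$.

Exponential tilting by $\lambda$ replaces $E_k$ by $E_k/(1-y_k)$. Thus
$$
f(z)=e^{\mathcal K(\lambda)-\lambda^Tz}f_\lambda(z-z_\lambda),
$$
where $f_\lambda$ is the density of $\sum_k(E_k-1)v_k^\lambda$. Applying (B.1) to the vectors $\Sigma_\lambda^{-1/2}v_k^\lambda$, with $c$ small enough, gives uniformly in $x$
$$
f_\lambda(x)=(2\pi)^{-d/2}(\det\Sigma_\lambda)^{-1/2}\{e^{-x^T\Sigma_\lambda^{-1}x/2}+O(\eta r^{3/2})\}.
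$$
Take $\lambda=z$ for the first assertion and $\lambda=\sqrt r\,z/|z|$ for the second. ∎

## Appendix C. Proof of Theorem 3.2

Fix a small $\varepsilon\in(0,1/q)$, and put
$$
\tau:=n^{1/q+\varepsilon},\qquad R:=n^{2\varepsilon},\qquad e_n:=n^{-\gamma+C\varepsilon}.
$$
The constant $C$ may increase from one occurrence to the next, including inside $e_n$. It depends only on $(q,b,L)$, and not on $\varepsilon$. Inequalities hold for $n$ above a threshold that does not depend on $F_*\in\mathcal P_n$, $d$ or $\theta$.

We work on the event $\Omega_n:=\{\max_iH(X_i)\le\tau\}$, whose complement has probability at most $Ln^{-q\varepsilon}$. We write $h=h^d_\theta$. A star on $V,D,\kappa,\varphi$ denotes evaluation at $(d,\theta,F_*)$.

**Step 1: determinants.** For $|t|=1$ we have $|t^Th|\le d^{b+1/2}H$. Hölder's inequality gives
$$
F_*(t^Th)^2\le(F_*|t^Th|)^{(q-2)/(q-1)}(F_*|t^Th|^q)^{1/(q-1)}.
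$$
With Assumption 3.1, this yields
$$
(Cd)^{-C}\le F_*|t^Th|^l\le(Cd)^C,\qquad l=1,2,\quad|t|=1. \tag{C.1}
$$

The quantity $|\det A(u)|$ is the product of the distances from each column to the span of the preceding ones. Each distance is at least $|t^Th(u_j)|$, for a unit vector $t$ determined by the preceding columns. Integrating over $u_d,\dots,u_1$ in turn gives $D_*\ge(Cd)^{-Cd}$. Since $\det V_*\le(Cd)^{Cd}$, we obtain $\kappa_*\ge(C_0d)^{-C_0d}$. This proves the second assertion of the theorem.

Say that $(\nu',h')$ is *$\delta$-close* to $(\nu,h)$ if
$$
\Big|\int|t^Th'|^l\,\mathrm d\nu'-\int|t^Th|^l\,\mathrm d\nu\Big|\le\delta\int|t^Th|^l\,\mathrm d\nu\qquad\text{for all }t\text{ and }l=1,2 .
$$
For $\delta<1$, closeness implies
$$
(1-\delta)^d\le \frac{D'}{D}\le(1+\delta)^d,\qquad(1-\delta)^d\le\frac{\det V'}{\det V}\le(1+\delta)^d. \tag{C.2}
$$
For $V$, this follows from $(1-\delta)V\le V'\le(1+\delta)V$. For $D$, replace the columns one at a time, using that a determinant is linear in each column. By (C.1), when $d\le n^\varepsilon$, an absolute error $e_n$ over unit vectors implies $e_n$-closeness to $(F_*,h)$.

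**Step 2: negligible pairs.** Both $\mathcal L_n$ and $\widetilde{\mathcal L}_n$ are at most $B_d:=(1+K_d)(a+n)^d$. For $d>n^\varepsilon$, Assumption 2.1(iii) gives $w_d(1+K_d)\le d^{-3d/\varepsilon}\le n^{-3d}$. Hence
$$
\sum_{d>n^\varepsilon}w_dB_d\le e^{-n^\varepsilon},\qquad\sum_dw_dB_d\le e^{o(R)}. \tag{C.3}
$$

Call $(d,\theta)$ *regular* if $d\le n^\varepsilon$ and
$$
\sup_{|t|=1}\big|(F_n-F_*)|t^Th|^l\big|\le e_n,\qquad l=1,2. \tag{C.4}
$$
For each pair with $d\le n^\varepsilon$, we claim that (C.4) fails on $\Omega_n$ with probability at most $e^{-R}$.

Truncating $|t^Th|^l$ to $\{H\le\tau\}$ changes its mean by at most $n^{C\varepsilon}\tau^{2-q}\le e_n$. The truncated function and its second moment are both bounded by $n^{C\varepsilon}\tau^2$. By Bernstein's inequality, its sample mean deviates by more than
$$
n^{C\varepsilon}(\tau/\sqrt n+\tau^2/n)\le e_n
$$
with probability at most $2e^{-2R}$. Take a union bound over a $1/n$-net of the unit sphere, of size at most $(3n)^d=e^{o(R)}$. Passing from the net to the sphere costs at most $n^{C\varepsilon}\tau^2/n$. This proves the claim.

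By Fubini's theorem and Markov's inequality, with probability tending to one,
$$
\max_{d\le n^\varepsilon}\mu\{\theta:(d,\theta)\text{ is not regular}\}\le e^{-R/2}. \tag{C.5}
$$
No bound that holds simultaneously for all $\theta$ is needed, which is why there is no entropy condition. By (C.3) and (C.5), the pairs that are not regular contribute at most $2e^{-n^\varepsilon}$ to either normalizing constant.

**Step 3: the normalizing constant.** We show that, with probability tending to one,
$$
\widetilde N_n:=\sum_dw_d\int\widetilde{\mathcal L}_n\,\mathrm d\mu\ \ge\ e^{-n^{\varepsilon/2}}. \tag{C.6}
$$
Let $\Theta_n$ be the set in Assumption 3.2. On this set, the expectation of $n|F_nh_\theta^{d_0}|^2$ is at most $k_n^2+O(1)=o(n^{\varepsilon/4})$. So, with probability tending to one, the $\mu$-average of $n|F_nh_\theta^{d_0}|^2$ over $\Theta_n$ is at most $n^{\varepsilon/4}$.

We have $\mu(\Theta_n)\ge e^{-k_n}$. By (C.5), on at least a quarter of the mass of $\Theta_n$, the pair $(d_0,\theta)$ is regular and $n|F_nh_\theta^{d_0}|^2\le2n^{\varepsilon/4}$. There $J_{n,d_0}=O(n^{\varepsilon/4})$. Since $c_{d_0}$ is bounded below by Step 1, (C.6) follows.

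**Step 4: the mass of $\Lambda_{\alpha_n}$.** Fix a regular pair and a sample in $\Omega_n$. Expectations in this step and the next are conditional on the sample. By (A.1), $\Lambda_{\alpha_n}$ and $\widehat\Lambda_{\alpha_n}$ have the same mass, which we denote by $\mathcal Z$. Write
$$
\Gamma_{\alpha_n}=\Gamma_\alpha+\sum_iE_i\delta_{X_i}.
$$

For invertible $A(u)$, the vector $\sum_jE_j'h(u_j)$ has density
$$
y\mapsto|\det A(u)|^{-1}\,1\{A(u)^{-1}y>0\}\,e^{-|A(u)^{-1}y|_1}.
$$
The integrand defining $\widehat\Lambda_{\alpha_n}(1)$ is $|\det A(u)|$ times this density at $y=-\Gamma_{\alpha_n}h$. Let $f_n$ be the density of $\sum_iE_ih(X_i)$. Commutativity of convolution gives
$$
\mathcal Z=\int|\det A(u)|\;\mathbf Ef_n(-W_u)\;\alpha_n^{\otimes d}(\mathrm du),\qquad W_u:=\Gamma_\alpha h+\sum_jE_j'h(u_j). \tag{C.7}
$$
By its original form, the integrand in (C.7) is at most one.

Call $u$ *good* if every $H(u_j)\le\tau$. Since $\alpha(H>\tau)\le e^{-\tau}\alpha e^H$ and $\tau\ge R$, the other $u$ have $\alpha_n^{\otimes d}$-measure at most $(a+n)^de^{-R/2}$.

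Next, $\Gamma_\alpha H^2\le R^2|\Gamma_\alpha|+\Gamma_\alpha(H^21\{H>R\})$. We have
$$
\Pr(|\Gamma_\alpha|>R)\le2^ae^{-R/2},\qquad \mathbf E\,\Gamma_\alpha(H^21\{H>R\})=O(R^2e^{-R}),
$$
and $\Pr(\sum_jE'_j>R)\le2^de^{-R/2}$. Thus, outside an event of probability $e^{-R/3}$,
$$
\Gamma_\alpha H^2\le R^3+1,\qquad\sum_jE_j'\le R. \tag{C.8}
$$

Put $V_n:=V_d(\theta,F_n)$ and
$$
v_i:=(nV_n)^{-1/2}h(X_i),\qquad\xi:=\sum_iv_i,\qquad\zeta:=(nV_n)^{-1/2}W_u .
$$
Then $\sum_iv_iv_i^T=\mathrm{Id}$, $\max_i|v_i|\le e_n$ and $|\xi|^2=J_{n,d}(\theta)$. For good $u$ and under (C.8), also $|\zeta|\le e_n$. With $f$ as in Lemma B.1,
$$
f_n(-W_u)=\det(nV_n)^{-1/2}f(-\xi-\zeta).
$$

For small $\varepsilon$, Lemma B.1 applies with $r=R$. It shows that $f$ is bounded by an absolute constant and that, uniformly in $z$,
$$
f(z)=g_d(z)\{1+O(e_n)\}+O(e^{-R/2}).
$$
Let $|\zeta|\le e_n$. If $|\xi|^2\le R$, then $g_d(\xi+\zeta)=g_d(\xi)\{1+O(e_n)\}$. Otherwise both $g_d(\xi+\zeta)$ and $g_d(\xi)$ are at most $e^{-R/8}$. So, for good $u$,
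$$
\mathbf Ef(-\xi-\zeta)=g_d(\xi)\{1+O(e_n)\}+O(e^{-R/8}).
$$

The restriction of $\alpha_n/n$ to $\{H\le\tau\}$ lies between $F_n$ and $F_n+\alpha/n$. It is therefore $e_n$-close to $F_*$. By (C.2), the integral of $|\det A|$ over good $u$ is $n^dD_*\{1+O(e_n)\}$, and $\det V_n=\det V_*\{1+O(e_n)\}$. Since $n^{d/2}\kappa_*\le n^d$, we conclude that
$$
\mathcal Z=\Big(\frac n{2\pi}\Big)^{d/2}\kappa_*\,e^{-J_{n,d}(\theta)/2}\{1+O(e_n)\}+O\big((a+n)^de^{-R/8}\big). \tag{C.9}
$$

**Step 5: the weight $\varphi_d$.** By (A.1), $\mathcal L_n$ is the $\widehat\Lambda_{\alpha_n}$-integral of $\varphi_d(\theta,\nu/|\nu|)$, where
$$
\nu=\Gamma_\alpha+\sum_iE_i\delta_{X_i}+\sum_js_j\delta_{u_j}.
$$
Discard the configurations in which at least one of the following occurs:

* $u$ is not good;
* $\Gamma_\alpha H^2>R^3+1$;
* $|s|_1>R$;
* $|n^{-1}\sum_i(E_i-1)g(X_i)|>e_n$, for $g=1$ or for some $g=|t^Th|^l$ with $|t|=1$ and $l\in\{1,2\}$.

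Each of these sets has mass at most $(a+n)^de^{-R/3}$. The first two were treated in Step 4. On the third, the weight $e^{-|s|_1}$ is at most $e^{-R}$. For the fourth, use Bernstein's inequality for exponential variables: if $g_i\ge0$, then
$$
\Big|\sum_i(E_i-1)g_i\Big|\le2\Big(x\sum_ig_i^2\Big)^{1/2}+2x\max_ig_i
$$
except with probability $2e^{-x}$. Here $\max_ig_i\le n^{C\varepsilon}\tau^2$, and $\sum_ig_i^2\le n^{1+C\varepsilon}\tau^2$ by (C.4). Take $x=2R$ and use the net from Step 2.

On the remaining configurations, $\Gamma_\alpha$ and the anchors contribute at most $n^{C\varepsilon}(R^3+R\tau^2)/n\le e_n$ to $n^{-1}\nu g$, for each $g$ above. Thus $|\nu|/n=1+O(e_n)$, and $\nu/|\nu|$ is $e_n$-close to $F_*$. By (C.2),
$$
\varphi_d(\theta,\nu/|\nu|)=\varphi_*\{1+O(e_n)\}.
$$
We have $\varphi_d\le K_d$ and $\varphi_*\kappa_*=c_d(\theta)$. With (C.9), every regular pair therefore satisfies
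$$
\mathcal L_n=\widetilde{\mathcal L}_n\{1+O(e_n)\}+O(B_de^{-R/8}).
$$

**Step 6: conclusion.** Integrate the last display and use Step 2. With probability tending to one,
$$
\sum_dw_d\int|\mathcal L_n-\widetilde{\mathcal L}_n|\,\mathrm d\mu\le e_n\widetilde N_n+5e^{-n^\varepsilon}.
$$
By (C.6), the right side is $O(e_n)\widetilde N_n$. Hence the normalizing constant of (3.1) is positive, and $\|\Pi_n-\widetilde\Pi_n\|_{TV}=O(e_n)$. Choose $\varepsilon$ so small that $C\varepsilon<\delta$. ∎

## Appendix D. Proof of Theorems 4.1 and 4.2

Assumption 4.1 implies Assumption 3.2 for large $n$, with $k_n=p\log n$: consider a ball of radius $n^{-1/2}$ around $\theta_*$. By Theorem 3.2, it suffices to study $\widetilde\Pi_n$.

We keep the conventions of Appendix C, with constants now allowed to depend on $F_*$. Put $\gamma':=\min(\gamma,\omega/4)$ and $\bar d_n:=\min(d_*,n^\varepsilon)$. Assumption 4.1(ii) gives $|M_j|\le Cj^b$.

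**Step 1: the scores.** Suppose that $d_*=\infty$. We claim that, for every $x>0$,
$$
\lim_{k\to\infty}\limsup_{n\to\infty}P^*\Big(\max_{k\le d\le n^\varepsilon}\sqrt n\,|F_n(\tilde\ell_d-\tilde\ell_*)|>x\Big)=0. \tag{D.1}
$$
Since $\tilde\ell_k\to\tilde\ell_*$ in $L^2$, we may replace $\tilde\ell_*$ by $\tilde\ell_k$. On $\Omega_n$, we may also truncate the scores to $\{H\le\tau\}$ and recenter them. The cost is at most $n^{1/2+C\varepsilon}\tau^{1-q}=o(1)$, uniformly in $d$.

Let $g$ be the $j$th coordinate of $\tilde\ell_{d'}-\tilde\ell_d$, where $d<d'\le n^\varepsilon$. By (4.1), its variance is $\sigma^2=(\tilde I_{d'}-\tilde I_d)_{jj}$. Since $g$ is a linear combination of the coordinates of $h^{d'}_{\theta_*}$, Assumption 3.1 gives $|g|\le\sigma n^{C\varepsilon}H$. Hence
$$
\mathbf E\{\sqrt n(F_n-F_*)(g1\{H\le\tau\})\}^4\le3\sigma^4+\sigma^4n^{C\varepsilon}\tau^2/n\le4\sigma^4 .
$$

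We use Billingsley (1999, Theorem 10.2). It concerns partial sums $S_i$, with $S_0=0$, and numbers $a_l\ge0$ such that
$$
\Pr(|S_{i'}-S_i|\ge x)\le x^{-4}\Big(\sum_{i<l\le i'}a_l\Big)^2\qquad\text{for all }i<i'\text{ and }x>0.
$$
It states that $\Pr(\max_i|S_i|\ge x)\le Cx^{-4}(\sum_la_l)^2$, with $C$ absolute. Applied with $a_l=2(\tilde I_l-\tilde I_{l-1})_{jj}$ for $l>k$, it gives the bound $Cx^{-4}(\tilde I_*-\tilde I_k)_{jj}^2$. This proves (D.1).

Put $\Delta_{n,d}:=\tilde I_d^{-1}\sqrt nF_n\tilde\ell_d$. Whether $d_*$ is finite or not, it follows that
$$
\max_{d_1\le d\le\bar d_n}|\Delta_{n,d}|=O_p(1).
$$

**Step 2: localization.** Add two requirements to the definition of a regular pair:
$$
\sqrt n\,|(F_n-F_*)h^d_\theta|\le n^{C\varepsilon},
$$
$$
\sqrt n\,|(F_n-F_*)(h^d_\theta-h^d_{\theta_*})|\le n^{-\gamma'+C\varepsilon}\qquad\text{if }|\theta-\theta_*|\le n^{-1/4}.
$$
Apply Bernstein's inequality to each truncated coordinate. The truncated functions are bounded by $n^{C\varepsilon}\tau$. Their standard deviations are at most $n^{C\varepsilon}$ in the first line and $n^{-\omega/4+C\varepsilon}$ in the second. The truncation bias, multiplied by $\sqrt n$, is at most $e_n$. So each pair still fails to be regular on $\Omega_n$ with probability at most $e^{-R}$. Thus (C.5) remains true, and with probability tending to one $(d,\theta_*)$ is regular for every $d\le n^\varepsilon$.

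By (C.3), (C.5) and (C.6), we may discard the pairs that are not regular and those with $J_{n,d}\ge R$. We have
$$
J_{n,d}=\sup_v\frac{n(v^TF_nh)^2}{F_n(v^Th)^2}.
$$
For a fixed $k\le d$, restrict $v$ to its first $k$ coordinates. For regular pairs this gives
$$
J_{n,d}(\theta)\ge C^{-1}\big(\sqrt n\,|m^k(\theta)|-n^{C\varepsilon}\big)_+^2 .
$$
Put $t:=\sqrt n(\theta-\theta_*)$. Taking $k=d_1$ discards all pairs with $d\ge d_1$ and $|t|>n^{C_1\varepsilon}$, for a suitable constant $C_1$.

If $d_*<\bar d$, then $\inf_\theta|m^{d_*+1}(\theta)|>0$, by Assumption 4.1(i) and continuity at $\theta_*$. Taking $k=d_*+1$ then discards all $d>d_*$.

**Step 3: expansion.** Let $\mathcal A_n$ be the set of regular pairs with $d_1\le d\le\bar d_n$ and $|t|\le n^{C_1\varepsilon}$. Uniformly on $\mathcal A_n$, regularity and Assumption 4.1(ii) give
$$
\sqrt nF_nh^d_\theta=\sqrt nF_nh^d_{\theta_*}+M^dt+O(n^{-\gamma'+C\varepsilon}),\qquad V_d(\theta,F_n)=V_d+O(n^{-\gamma'+C\varepsilon}).
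$$
By the Cauchy–Schwarz inequality, $(F_*,h_\theta^d)$ is also $n^{-\gamma'+C\varepsilon}$-close to $(F_*,h^d_{\theta_*})$. So (C.2) gives $c_d(\theta)=c_d(\theta_*)\{1+o(1)\}$.

The norms of $\sqrt nF_nh^d_{\theta_*}$, $M^dt$ and $V_d^{-1}$ are at most $n^{C\varepsilon}$. For small $\varepsilon$, completing the square yields, uniformly on $\mathcal A_n$,
$$
J_{n,d}(\theta)=J^\circ_{n,d}+(t-\Delta_{n,d})^T\tilde I_d(t-\Delta_{n,d})+o(1),
$$
where $J^\circ_{n,d}:=\min_t|V_d^{-1/2}(\sqrt nF_nh^d_{\theta_*}+M^dt)|^2$.

On $\mathcal A_n$, the unnormalized density of $(d,t)$ is therefore $1+o(1)$ times $r_{n,d}$ times the $\mathcal N(\Delta_{n,d},\tilde I_d^{-1})$ density, where
$$
r_{n,d}:=w_d\Big(\frac n{2\pi}\Big)^{(d-p)/2}\frac{\mu'(\theta_*)\,c_d(\theta_*)\,e^{-J_{n,d}^\circ/2}}{\sqrt{\det\tilde I_d}}.
$$

Each of these normal laws gives mass $1-o_p(1)$ to its section of $\mathcal A_n$, uniformly in $d$. Indeed, the centers are bounded in probability, and $\tilde I_{d_1}\le\tilde I_d\le\tilde I_*$. Moreover, by (C.5), the excluded $t$ in the ball $|t|\le n^{C_1\varepsilon}$ have Lebesgue measure $O(n^{p/2}e^{-R/2})$.

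**Step 4: conclusion.** For each fixed $d$ with $d_1\le d\le d_*$, we have $J^\circ_{n,d}=O_p(1)$. So $r_{n,d}$ is of exact order $n^{(d-p)/2}$ in probability.

Values $d<d_1$ occur only if $d_*=\infty$. Their total unnormalized mass is $O(n^{d_1/2})$, which is negligible relative to $r_{n,d_1+p+1}$. Hence the $\widetilde\Pi_n$-law of $(d,t)$ is within $o_p(1)$, in total variation, of
$$
\sum_{d_1\le d\le\bar d_n}\pi_{n,d}\;\delta_d\otimes\mathcal N(\Delta_{n,d},\tilde I_d^{-1}),\qquad\pi_{n,d}\propto r_{n,d}.
$$
For every fixed $d<d_*$, we have $\pi_{n,d}\le r_{n,d}/r_{n,d+1}\to0$ in probability. This proves Theorem 4.1.

If $d_*<\infty$, the weights concentrate at $d_*$, and Theorem 4.2 follows. If $d_*=\infty$, they concentrate on $d\ge k$ for every fixed $k$. By (D.1) and $\tilde I_d\to\tilde I_*$, the components with $d\ge k$ are uniformly close in total variation to $\mathcal N(\Delta_n,\tilde I_*^{-1})$, in probability, as first $n\to\infty$ and then $k\to\infty$. Theorem 4.2 follows in this case too. ∎

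## Appendix E. Proof of Corollary 4.1

Write $t^Th^d_\theta=a_t(Z)^T\rho(\theta,X)$. Orthonormality gives $\int|a_t(z)|^2\,\mathrm dz=|t|^2$. By (b), $F_*(t^Th^d_\theta)^2\ge c^2|t|^2$, so Assumption 3.1 holds.

The $\psi_l$ are uniformly bounded. Hence (c) and (d) give Assumption 4.1(ii), with $M_j=\mathbf E[\psi_l(Z)M_{i\cdot}(Z)]$ when $h_j=\psi_l\rho_i$. Also $d_*=\infty$.

Let $\tilde\ell$ be the score displayed in the corollary. It is square integrable by (b) and (d), and its covariance matrix is nonsingular by (d). Conditioning on $Z$ gives $F_*\{\tilde\ell\,h_j(\theta_*,\cdot)\}=-M_j^T$. Thus $\tilde\ell_d$ is the $L^2$ projection of $\tilde\ell$ on the span of the first $d$ moment functions at $\theta_*$.

Cosine polynomials are uniformly dense in $C([0,1]^r)$, so they are dense in $L^2$ of every finite measure on the cube. By truncation, vectors of cosine polynomials are then dense among the functions $a$ with $\mathbf E[a^T\Sigma(\theta_*,Z)a]<\infty$, in the corresponding norm. Therefore $\tilde\ell_d\to\tilde\ell$ in $L^2$. This gives Assumption 4.1(iv) and the stated $\tilde\ell_*$ and $\tilde I_*$.

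It remains to check Assumption 4.1(i). Some $\tilde I_d$ is nonsingular, so $|m^d(\theta)|$ is at least a positive multiple of $|\theta-\theta_*|$ in an open ball around $\theta_*$. For every $\theta$ outside the ball, (a) and the density of cosine polynomials give a $j$ with $m_j(\theta)\ne0$. The $m_j$ are continuous by (c), and the complement of the ball in $\Theta$ is compact. So finitely many $j$ suffice, which gives a finite $d_1$. Theorem 4.2 now applies. ∎

## References

Andrews, D. W. K. (1999). Consistent moment selection procedures for generalized method of moments estimation. *Econometrica* 67, 543–564.

Andrews, I. and Mikusheva, A. (2022). Optimal decision rules for weak GMM. *Econometrica* 90, 715–748.

Belomestny, D., Ménard, P., Naumov, A., Tiapkin, D. and Valko, M. (2023). Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms. arXiv:2304.03056.

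Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley.

Bornn, L., Shephard, N. and Solgi, R. (2019). Moment conditions and Bayesian non-parametrics. *J. R. Stat. Soc. B* 81, 5–43.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* 34, 305–334.

Chamberlain, G. and Imbens, G. W. (2003). Nonparametric applications of Bayesian inference. *J. Bus. Econom. Statist.* 21, 12–18.

Chen, X., Christensen, T. M. and Tamer, E. (2018). Monte Carlo confidence sets for identified sets. *Econometrica* 86, 1965–2018.

Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. *J. Econometrics* 115, 293–346.

Chib, S., Shin, M. and Simoni, A. (2018). Bayesian estimation and comparison of moment condition models. *J. Amer. Statist. Assoc.* 113, 1656–1668.

Chib, S., Shin, M. and Simoni, A. (2022). Bayesian estimation and comparison of conditional moment models. *J. R. Stat. Soc. B* 84, 740–764.

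Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* 18, 429–442.

Donald, S. G., Imbens, G. W. and Newey, W. K. (2003). Empirical likelihood estimation and consistent tests with conditional moment restrictions. *J. Econometrics* 117, 55–93.

Ferguson, T. S. (1973). A Bayesian analysis of some nonparametric problems. *Ann. Statist.* 1, 209–230.

Florens, J.-P. and Simoni, A. (2021). Gaussian processes and Bayesian moment estimation. *J. Bus. Econom. Statist.* 39, 482–492. arXiv:1607.07343.

Katsevich, A. (2025). Saddle point approximation and central limit theorem for densities in high dimensions. arXiv:2510.21545.

Kim, J.-Y. (2002). Limited information likelihood and Bayesian analysis. *J. Econometrics* 107, 175–193.

Kitamura, Y. and Otsu, T. (2011). Bayesian analysis of moment condition models using nonparametric priors. Unpublished manuscript, cited as described by Bornn, Shephard and Solgi (2019).

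Lazar, N. A. (2003). Bayesian empirical likelihood. *Biometrika* 90, 319–326.

Lee, J., Lee, K., Lee, J. and Jo, S. (2025). Conditional Dirichlet processes and functional condition models. arXiv:2506.15932.

Li, J., Kankanala, S. and Ročková, V. (2026). Empirical likelihood with generative AI. arXiv:2606.00425.

Lo, A. Y. (1982). Bayesian nonparametric statistical inference for Poisson point processes. *Z. Wahrsch. Verw. Gebiete* 59, 55–66.

Schennach, S. M. (2005). Bayesian exponentially tilted empirical likelihood. *Biometrika* 92, 31–46.

Shin, M. (2016). Bayesian GMM. Working paper, University of Illinois.

Walker, C. D. (2026). Semiparametric Bayesian inference for a conditional moment equality model. arXiv:2410.16017, version of March 2026.
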